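\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\OK{\mathcal{O}_K}
\def\cN{\mathcal{N}}

\title{Norm-Euclidean Galois Fields of Large Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{norm-Euclidean, Galois fields, Euclidean minima, exponential sums}
\subjclass[2020]{Primary 11A05, 11R04; Secondary 11L07, 11N36, 11R18}

\begin{document}

\begin{abstract}
A Galois number field of odd prime degree $\ell$ has conductor $f>2\ell$. If the field is norm-Euclidean, the upper bounds for $f$ in the literature have size $\ell^{16+o(1)}$, or $\ell^{2+o(1)}$ under the Generalized Riemann Hypothesis. We prove unconditionally that $f<\ell\exp(2\sqrt{\log\ell})$, with $O(X^{3/4})$ exceptions of degree $\ell\leq X$. It follows that only $O(X/(\log X)^{3/2})$ Galois fields of prime degree and conductor at most $X$ are norm-Euclidean, all degrees being counted together. We also bound the Euclidean minimum from below, uniformly in the degree, for almost all abelian fields of prime conductor.
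\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Write $\OK$ for the ring of integers of a number field $K$, and $N$ for the norm from $K$ to $\Q$. The field is norm-Euclidean when each $x\in K$ satisfies $|N(x-\gamma)|<1$ for some $\gamma\in\OK$. In that case the Euclidean minimum
$$
  M(K):=\sup_{x\in K}\,\inf_{\gamma\in\OK}|N(x-\gamma)|
$$
is at most $1$. The twenty-one norm-Euclidean quadratic fields have been known since the work of Chatland and Davenport~\cite{CD} and of Barnes and Swinnerton-Dyer~\cite{BSD}. In higher degree the basic result is the following (see~\cite{heilbronn}).

\begin{theorem}[Heilbronn, 1951]\label{T:heilbronn}
For each prime $\ell$, the norm-Euclidean Galois fields of degree $\ell$ are finite in number.
\end{theorem}

McGown~\cite{mcgown} gave the first explicit bounds on the conductor $f$ of such a field, and Lezowski and McGown~\cite{LM} sharpened them. The cubic fields have since been determined~\cite{cubic}. For larger $\ell$ the most recent bound is this one (see~\cite{bagger}).

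\begin{theorem}[Bagger, 2026]
A norm-Euclidean Galois field of prime degree $\ell>3$ satisfies
$f\leq\bigl(2.177\,(\ell-1)\log f\bigr)^{16}$.
\end{theorem}

Under the Generalized Riemann Hypothesis, the bound in~\cite[\S5]{LM} has size $\ell^2(\log\ell)^6$ for large $\ell$. In the other direction, every Galois field of odd prime degree $\ell$ has $f>2\ell$. Our main result says that, for almost all degrees, a norm-Euclidean field comes close to this trivial lower bound.

\begin{theorem}\label{T:main}
All but $O(X^{3/4})$ of the norm-Euclidean Galois fields of prime degree $\ell\leq X$ have conductor
\begin{equation}\label{E:main}
  f<\ell\exp\bigl(2\sqrt{\log\ell}\,\bigr).
\end{equation}
In particular, for all but $O(X^{3/4})$ primes $\ell\leq X$, every norm-Euclidean Galois field of degree $\ell$ satisfies \eqref{E:main}.
\end{theorem}

Theorem~\ref{T:heilbronn} concerns one degree at a time. With \eqref{E:main} we can count the fields of all degrees at once.

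\begin{theorem}\label{T:count}
The number of norm-Euclidean Galois fields of prime degree and conductor at most $X$ is
$$
  O\bigl(X/(\log X)^{3/2}\bigr).
$$
The number of norm-Euclidean abelian fields, of any degree, whose conductor is a prime power at most $X$ is $O\bigl(X/(\log X)^{1/2}\bigr)$.
\end{theorem}

For comparison, there are $\asymp X$ abelian fields of prime conductor at most $X$, and $\asymp X\log\log X/\log X$ of them have prime degree. Heilbronn's criterion, on which the bounds above rest, says nothing when $f=2\ell+1$. The Hardy--Littlewood conjectures predict $\asymp X/(\log X)^2$ fields of that kind, so the criterion cannot be expected to take the exponent $3/2$ beyond $2$.

The method also measures how badly division with remainder fails. For an abelian field $K$ of prime conductor $f$, put
\begin{equation}\label{E:lambda}
  m:=[\Q(\zeta_f):K],\qquad \lambda:=\frac{(\log m)^2}{\log f}.
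\end{equation}

\begin{theorem}\label{T:minimum}
There are absolute constants $c,C>0$ with the following property. Apart from $O(X^{3/4})$ exceptions, every abelian field $K\neq\Q$ of prime conductor $f\leq X$ with $\lambda\geq C$ satisfies
$$
  M(K)>\max\Bigl\{1,\ \frac{c\,\lambda}{\log\lambda}\Bigr\}.
$$
\end{theorem}

The earlier unconditional bounds use multiplicative characters to detect $\ell$-th power residues, and this costs a power of $\ell$. We use additive characters (see Theorem~\ref{T:conditions}), and so we need cancellation in exponential sums over the subgroup of order $m$ in $\F_f^\star$. For $m\geq f^\varepsilon$ this is the theorem of Bourgain, Glibichuk and Konyagin~\cite{BGK}. Bourgain~\cite{bourgain} extended the range to $m\geq f^{A/\log\log f}$, but a threshold of that size would save only a power of $\log\log X$ in Theorem~\ref{T:count}. To reach $m=\exp(2\sqrt{\log f})$ we average over $f$. The averaging argument is due to Konyagin and Shparlinski~\cite[Theorem~5.5]{KS}, who state their result for a fixed moment. In the appendix we carry it out for a moment which grows with $f$.

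We have not been able to remove the exceptional degrees from Theorem~\ref{T:main}. Nor do we settle the suggestion in~\cite{LM} that infinitely many primes $\ell$ admit no norm-Euclidean Galois field at all. All implied constants in this paper are absolute.

\section{Preliminaries}\label{S:prelim}

\subsection{Subfields of cyclotomic fields}\label{S:cyclotomic}

Let $f$ be a power of an odd prime $p$, and let $K\subseteq\Q(\zeta_f)$ have degree $n$. Then $K$ is the fixed field of the group $H$ of $n$-th powers in the cyclic group $(\Z/f\Z)^\star$, and $H$ has order $m=\phi(f)/n$. We call a prime $q\neq p$ a \emph{residue} if its class lies in $H$, and a \emph{non-residue} otherwise. Put $\cN:=N(\OK)$.

The residue degree of a prime $q\neq p$ in $K$ is the order of $q$ in $(\Z/f\Z)^\star/H$. This has the following consequences.
\begin{enumerate}
\item[(N1)] If $q$ is a non-residue and $t\equiv q\pmod{q^2}$, then $t\notin\cN$.
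\item[(N2)] If $n=\ell$ is prime and a non-residue $q$ divides $t\in\cN$, then $q^\ell$ divides $t$.
\item[(N3)] If $t\in\cN$ is prime to $p$, then the class of $t$ lies in $H$.
\end{enumerate}
The sign of $t$ causes no trouble in (N3). Either $-1\in H$, or $K$ is totally complex and $t>0$.

\subsection{Fields of prime degree}\label{S:primedegree}

We take two facts from~\cite{mcgown}. The first is a consequence of genus theory (Lemma~2.2 there), and the second is the case $k=2$ of Theorem~4.8 there.

\begin{lemma}\label{L:mcgown}
Let $K$ be a norm-Euclidean Galois field of odd prime degree $\ell$ and conductor $f$.
\begin{enumerate}
\item Either $f$ is a prime congruent to $1$ modulo $\ell$, or $f=\ell^2$.
\item We have $f^{1/8}<3494\,(\ell-1)^2(\log f)^{7/2}$. In particular, $f\ll\ell^{17}$.
\end{enumerate}
\end{lemma}

\subsection{Heilbronn's criterion}\label{S:criterion}

Keep the notation of \S\ref{S:cyclotomic}, and let $\pi$ be the norm of $1-\zeta_f$ from $\Q(\zeta_f)$ to $K$. Then $N(\pi)=p$, and $\pi$ generates the only prime of $K$ above $p$. Let $b\in\Z$ and $\gamma\in\OK$. Every conjugate of $b-\gamma\pi$ is congruent to $b$ modulo $\pi$, and therefore
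\begin{equation}\label{E:congruence}
  N\Bigl(\frac b\pi-\gamma\Bigr)=\frac tp
  \qquad\text{with}\quad t\in\cN,\quad t\equiv b^n\pmod p.
\end{equation}

For $J=1$ the next lemma is the criterion of Heilbronn~\cite{heilbronn}, which goes back to Erd\H{o}s and Ko~\cite{EK}. A version for Euclidean minima appears in~\cite[\S4]{LM}.

\begin{lemma}\label{L:criterion}
Suppose that $f$ is prime. Let $J\geq1$ and $0<a<f$ be integers such that the class of $a$ lies in $H$ and
$$
  a+jf\notin\cN\qquad\text{for}\quad -J\leq j<J.
$$
Then $M(K)>J$.
\end{lemma}

\begin{proof}
Choose $b$ with $b^n\equiv a\pmod f$. For every $\gamma$, the integer $t$ in \eqref{E:congruence} has the form $a+jf$ with $j\geq J$ or $j\leq-J-1$. Hence $|t|\geq Jf+1$, and $M(K)\geq J+1/f$.
\end{proof}

\section{Conditions for a Large Euclidean Minimum}\label{S:conditions}

For a prime $p$ write $e_p(x):=e^{2\pi ix/p}$. For a subgroup $H\subseteq\F_p^\star$ of order $m$, define
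$$
  s(a):=\frac1m\sum_{h\in H}e_p(ah),\qquad
  \sigma(H):=\max_{a\in\F_p^\star}|s(a)|.
$$
The following theorem reduces our problem to bounding $\sigma(H)$ and finding small non-residues.

\begin{theorem}\label{T:conditions}
Let $K\neq\Q$ be an abelian field of prime conductor $f>3$, and let $H\subset\F_f^\star$ be the corresponding subgroup.
\begin{enumerate}
\item Suppose that $K$ has prime degree $\ell$ with $2^\ell>f$, and that $2$ and $3$ are non-residues. If
$$
  \sigma(H)<\frac{f-1}{5f+1},
$$
then $M(K)>1$.
\item Let $J\geq1$, let $q_1,\dots,q_{2J}$ be distinct non-residues, and put $Q:=(q_1\cdots q_{2J})^2$. If
$$
  2Q<f\qquad\text{and}\qquad 4Q\,\sigma(H)<1,
$$
then $M(K)>J$.
\end{enumerate}
\end{theorem}

The first condition gives the constant $2$ in \eqref{E:main}, and the second gives Theorem~\ref{T:minimum}. Both come from finding an element of $H$ in an arithmetic progression.

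\begin{lemma}\label{L:progression}
Let $r,Q,T$ be integers with $f\nmid Q$ and $1\leq T<f$. If $\sigma(H)<T/(f-T)$, then the class of $r+Qt$ lies in $H$ for some integer $t$ with $0\leq t\leq2T-2$.
\end{lemma}

\begin{proof}
Put $D(a):=\sum_{0\leq t<T}e_f(aQt)$. By orthogonality, $\sum_{a\neq0}|D(a)|^2=T(f-T)$. The number of pairs $0\leq t_1,t_2<T$ for which the class of $r+Q(t_1+t_2)$ lies in $H$ is
$$
  \frac mf\sum_{a\in\F_f}e_f(ar)\,D(a)^2\,s(-a)
  \;\geq\;\frac mf\Bigl(T^2-\sigma(H)\,T(f-T)\Bigr),
$$
and this is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:conditions}]
(1) Let $T:=\lfloor(f+3)/6\rfloor$. Since $f\equiv\pm1\pmod6$, we have $T\geq(f-1)/6$, and so $T/(f-T)\geq(f-1)/(5f+1)$. Lemma~\ref{L:progression}, with $Q=6$ and $r=3-6T$, gives an odd multiple $a$ of $3$ whose class lies in $H$, with $|a|\leq6T-3<f$.

The class of $a$ has two representatives in $(-f,f)$, both nonzero. One is $a$, which is divisible by $3$, and the other is even. As $f<2^\ell<3^\ell$, neither lies in $\cN$, by (N2). Now apply Lemma~\ref{L:criterion} with $J=1$.

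(2) By the Chinese remainder theorem there is an integer $1\leq r\leq Q$ with
$$
  r+(i-J-1)f\equiv q_i\pmod{q_i^2},\qquad i=1,\dots,2J.
$$
Let $T:=\lfloor f/(2Q)\rfloor$. Then $T\geq f/(4Q)$, so $T/(f-T)>1/(4Q)>\sigma(H)$. Lemma~\ref{L:progression} gives an integer $a\equiv r\pmod Q$ whose class lies in $H$, with
$$
  0<a\leq Q(2T-1)<f.
$$
By (N1), $a+jf\notin\cN$ for $-J\leq j<J$, and Lemma~\ref{L:criterion} applies.
\end{proof}

\section{Conductor Bounds}\label{S:bounds}

\subsection{A special case}\label{S:wild}

When the conductor is a higher power of an odd prime, a direct argument leaves only two candidates. For the field of degree $\ell$ and conductor $\ell^2$, the conclusion is due to McGown~\cite[Theorem~4.1]{mcgown2}.

\begin{proposition}\label{P:wild}
Let $K$ be a norm-Euclidean abelian field of conductor $f=p^e$, where $p$ is an odd prime and $e\geq2$. Then $K$ is $\Q(\zeta_f)$ or its maximal real subfield.
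\end{proposition}

\begin{proof}
As $K\not\subseteq\Q(\zeta_{f/p})$, the order $m$ of $H$ is prime to $p$. Hence reduction modulo $p$ is injective on $H$.

Let $h\in H$, and write $h\equiv b^n\pmod f$. Applying the norm-Euclidean property to $b/\pi$ and using \eqref{E:congruence}, we find $t\in\cN$ with $|t|<p$ and $t\equiv h\pmod p$. By (N3) and injectivity, $t\equiv h\pmod f$. So the set $\mathcal T$ of integers in $(-p,p)$ whose class lies in $H$ represents every element of $H$.

Given $t_1,t_2\in\mathcal T$, there is $t_3\in\mathcal T$ with $t_1t_2\equiv t_3\pmod f$. Since
$$
  |t_1t_2-t_3|\leq(p-1)^2+(p-1)<f,
$$
we have $t_1t_2=t_3$. A finite set of nonzero integers which is closed under multiplication lies in $\{\pm1\}$. Thus $H\subseteq\{\pm1\}$.
\end{proof}

The field of degree $\ell$ and conductor $\ell^2$ has $m=\ell-1$. By Lemma~\ref{L:mcgown}, a norm-Euclidean Galois field of prime degree $\ell\geq5$ therefore has prime conductor.

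\subsection{Exceptional fields}\label{S:exceptional}

Here we set aside the fields for which we lack the estimates needed in Theorem~\ref{T:conditions}, and we show that there are few of them.

\begin{definition}
Let $K\neq\Q$ be an abelian field of prime conductor $f$, with $m$ and $\lambda$ as in \eqref{E:lambda}. We call $K$ \emph{exceptional} if it is of at least one of the following types.
\begin{enumerate}
\item[(I)] $m\leq f^{1/100}$, $\lambda\geq1$, and $\sigma(H)>e^{-0.405\lambda}$.
\item[(II)] $m\leq f^{1/100}$, and some prime $q\leq(\log f)^2$ is a residue.
\item[(III)] Fewer than $\log f$ of the primes $q\leq(\log f)^{100}$ are non-residues.
\end{enumerate}
\end{definition}

\begin{proposition}\label{P:exceptional}
Among the fields of prime conductor at most $X$, there are $O(X^{0.74})$ of type \textup{(I)} or \textup{(II)}, and $O(X^{1/40})$ of type \textup{(III)}.
\end{proposition}

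\begin{proof}
Type (I) is Theorem~\ref{T:sums} of the appendix.

For type (II) we use the familiar count of primes modulo which a given integer has small order (compare~\cite{EM}). If $q$ is a residue, then $f$ divides $q^m-1$, and this integer has at most $m\log_2q$ prime factors. Summing over $m\leq X^{1/100}$ and $q\leq(\log X)^2$ gives $O(X^{1/50}(\log X)^3)$ pairs $(f,m)$.

For type (III) we follow Linnik's use of the large sieve (see~\cite[\S7.4]{IK}). It is enough to treat $X/2<f\leq X$ with $X$ large. Put
$$
  y:=\bigl(\log(X/2)\bigr)^{100},\qquad u:=\Bigl\lceil\frac{2\log X}{\log y}\Bigr\rceil,
$$
and let $P\geq y/\log y$ be the number of primes up to $y$. Note that $y<f$. If $K$ is of type (III), then fewer than $P/4$ of these primes are non-residues. A non-principal character $\chi$ modulo $f$ which is trivial on $H$ then satisfies
\begin{equation}\label{E:large}
  \Bigl|\sum_{q\leq y}\chi(q)\Bigr|\geq\frac P2.
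\end{equation}

Write $\bigl(\sum_{q\leq y}\chi(q)\bigr)^u=\sum_{v\leq y^u}a_v\chi(v)$, where $a_v$ is the number of ordered factorizations of $v$ into $u$ primes up to $y$. Then $a_v\leq u!$ and $\sum a_v=P^u$, so $\sum a_v^2\leq(uP)^u$. The large sieve inequality~\cite[Theorem~7.13]{IK} gives
$$
  \sum_{f\leq X}\ \sum_{\substack{\chi\bmod f\\ \text{primitive}}}
  \Bigl|\sum_{v\leq y^u}a_v\chi(v)\Bigr|^2
  \leq(X^2+y^u)\sum_v a_v^2\leq2(uyP)^u.
$$
Hence the number of characters satisfying \eqref{E:large} is at most
$$
  2\Bigl(\frac{4uy}{P}\Bigr)^u\leq2(9\log X)^u=X^{1/50+o(1)}.
$$
This bounds the number of conductors. Each conductor belongs to $X^{o(1)}$ fields, since $m$ divides $f-1$.
\end{proof}

For large subgroups we quote the following case of the main result of~\cite{BGK}.

\begin{theorem}[Bourgain, Glibichuk \& Konyagin, 2006]\label{T:BGK}
There is a constant $\eta>0$ such that $\sigma(H)\leq p^{-\eta}$ for every sufficiently large prime $p$ and every subgroup $H\subseteq\F_p^\star$ of order greater than $p^{1/100}$.
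\end{theorem}

We fix such an $\eta$ with $\eta\leq0.4$.

\subsection{The general case}\label{S:general}

Theorem~\ref{T:minimum} follows from Proposition~\ref{P:exceptional} and the next result.

\begin{proposition}\label{P:minimum}
There are absolute constants $c,C>0$ such that every non-exceptional abelian field $K\neq\Q$ of prime conductor with $\lambda\geq C$ satisfies $M(K)>\max\{1,c\lambda/\log\lambda\}$.
\end{proposition}

\begin{proof}
We have $\lambda\leq\log f$, so taking $C$ large makes $f$ large as well. Put
$$
  J:=\Bigl\lfloor\frac{\eta\lambda}{2000\log\lambda}\Bigr\rfloor.
$$
For large $C$ we have $2\leq2J\leq\lambda$. We claim that $\sigma(H)\leq e^{-\eta\lambda}$, and that there are $2J$ non-residues not exceeding $\lambda^{200}$.

Suppose first that $m\leq f^{1/100}$. The bound on $\sigma(H)$ holds because $K$ is not of type~(I). The first $2J$ primes are at most $(2J)^2\leq\lambda^2\leq(\log f)^2<f$, and they are non-residues because $K$ is not of type~(II).

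Now suppose that $m>f^{1/100}$. Theorem~\ref{T:BGK} gives $\sigma(H)\leq f^{-\eta}\leq e^{-\eta\lambda}$. In this case $\log f<10^4\lambda\leq\lambda^2$. As $K$ is not of type~(III), there are at least $\log f\geq2J$ non-residues up to $(\log f)^{100}\leq\lambda^{200}$. This proves the claim.

Form $Q$ from these $2J$ primes as in Theorem~\ref{T:conditions}(2). Then
$$
  Q\leq\lambda^{800J}\leq e^{0.4\eta\lambda}.
$$
For large $C$ this gives $2Q<e^\lambda\leq f$ and $4Q\,\sigma(H)\leq4e^{-0.6\eta\lambda}<1$. Hence $M(K)>J$, and we may take $c=\eta/4000$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $K$ be a norm-Euclidean Galois field of prime degree $\ell\leq X$ which violates \eqref{E:main}. By Theorem~\ref{T:heilbronn} we may assume that $\ell$ exceeds any fixed constant. Then $f=m\ell+1$ is prime, by \S\ref{S:wild}. We show that $K$ is exceptional.

Suppose it is not. If $m>f^{1/100}$, then $\lambda>10^{-4}\log f\geq C$, and Proposition~\ref{P:minimum} gives $M(K)>1$, which is impossible. So $m\leq f^{1/100}$. It follows that $\ell>\sqrt f$, and hence that $2^\ell>f$. The primes $2$ and $3$ are non-residues, since $K$ is not of type~(II).

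The failure of \eqref{E:main} gives $\log m\geq2\sqrt{\log\ell}-1$. We also have
$$
  \lambda\geq\frac{(\log m)^2}{\log m+\log\ell+1},
$$
and the right-hand side increases with $m$. Therefore $\lambda\geq3.99$ for large $\ell$. Since $K$ is not of type~(I),
$$
  \sigma(H)\leq e^{-0.405\cdot3.99}<0.199<\frac{f-1}{5f+1}.
$$
Theorem~\ref{T:conditions}(1) now gives $M(K)>1$, a contradiction.

It remains to count the exceptional fields by degree instead of by conductor. If $K$ is of type (I) or (II), then $f\leq2m\ell\leq2f^{1/100}X$, so $f\leq(2X)^{100/99}$. By Proposition~\ref{P:exceptional} there are $O(X^{74/99})$ such fields. If $K$ is of type (III), then $f\ll X^{17}$ by Lemma~\ref{L:mcgown}, and there are $O(X^{17/40})$ such fields. Both exponents are less than $3/4$.
\end{proof}

\section{Counting the Fields}\label{S:count}

We use two standard sieve estimates (see~\cite[Chapter~3]{HR}). Uniformly for $1\leq m\leq\sqrt X$,
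\begin{align}
  \#\{\ell\leq X/m\mid \ell\text{ and }m\ell+1\text{ prime}\}&\ll\frac{X}{\phi(m)(\log X)^2},\label{E:sieve1}\\
  \#\{f\leq X\mid f\text{ prime},\ f\equiv1\ (\mathrm{mod}\ m)\}&\ll\frac{X}{\phi(m)\log X}.\label{E:sieve2}
\end{align}
We also use the bound $\sum_{m\leq Y}1/\phi(m)\ll\log Y$ for $Y\geq2$.

\begin{proof}[Proof of Theorem~\ref{T:count}]
An abelian field of conductor at most $X$ has degree at most $X$. By Theorems~\ref{T:heilbronn} and~\ref{T:main} and \S\ref{S:wild}, all but $O(X^{3/4})$ of the fields in the first statement have prime conductor $f=m\ell+1$ with $m\leq\exp(2\sqrt{\log X})$. The pair $(m,\ell)$ determines the field. Summing \eqref{E:sieve1} over these $m$ gives $O(X/(\log X)^{3/2})$.

For the second statement, there are $O(\sqrt X)$ conductors $p^e\leq X$ with $e\geq2$, and each belongs to $X^{o(1)}$ fields. By Theorem~\ref{T:minimum}, all but $O(X^{3/4})$ of the norm-Euclidean fields of prime conductor $f\leq X$ have $\lambda<C$, and hence $m\leq\exp(\sqrt{C\log X})$. Summing \eqref{E:sieve2} over these $m$ gives $O(X/(\log X)^{1/2})$.
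\end{proof}

\appendix

\section{Exponential Sums over Small Subgroups for Almost All Primes}\label{S:sums}

This appendix proves the estimate used for fields of type (I). Lemmas~\ref{L:moment} and~\ref{L:average} are the two steps in the method of Konyagin and Shparlinski~\cite[Lemma~3.1 and Theorem~5.5]{KS}. We give the proofs because the dependence on the moment $k$ matters to us. Lemma~\ref{L:zero} is what allows $k$ to grow.

\begin{theorem}\label{T:sums}
Consider the pairs $(p,H)$ in which $p\leq X$ is prime and $H\subseteq\F_p^\star$ is a subgroup of order $m$, with $\exp(\sqrt{\log p})\leq m\leq p^{1/100}$. All but $O(X^{0.74})$ of these pairs satisfy
\begin{equation}\label{E:sums}
  \sigma(H)\leq\exp\Bigl(-0.405\,\frac{(\log m)^2}{\log p}\Bigr).
\end{equation}
\end{theorem}

In the next three lemmas, $m\geq2$ and $k\geq1$ are fixed integers. For a prime $p\equiv1\pmod m$, the letter $H$ denotes the subgroup of order $m$ in $\F_p^\star$.

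\begin{definition}
Let $\tau_p$ be the proportion of tuples $(h_1,\dots,h_{2k})\in H^{2k}$ with
$$
  h_1+\dots+h_k=h_{k+1}+\dots+h_{2k}.
$$
Let $\tau_0$ be the same proportion with $H$ replaced by the group $\mu_m$ of complex $m$-th roots of unity.
\end{definition}

\begin{lemma}\label{L:moment}
We have $\sigma(H)^{k^2}\leq\sqrt p\;\tau_p$.
\end{lemma}

\begin{proof}
Let $w(x)$ be the proportion of tuples in $H^k$ with sum $x$. Then
$$
  \sum_xw(x)=1,\qquad\sum_xw(x)^2=\tau_p,\qquad\sum_x|s(x)|^{2k}=p\,\tau_p,
$$
where $x$ runs over $\F_p$. Let $a\neq0$. For each $h\in H$ we have
$$
  s(a)^k=s(ah)^k=\sum_xw(x)\,e_p(ahx).
$$
Averaging over $h$ gives $s(a)^k=\sum_xw(x)s(ax)$. By convexity and the Cauchy--Schwarz inequality,
$$
  |s(a)|^{k^2}\leq\sum_xw(x)\,|s(ax)|^k\leq\tau_p^{1/2}\,(p\,\tau_p)^{1/2}.
$$
Now take the maximum over $a$.
\end{proof}

\begin{lemma}\label{L:average}
We have $\tau_p\geq\tau_0$ for every prime $p\equiv1\pmod m$, and
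$$
  \sum_{p\equiv1\ (\mathrm{mod}\ m)}(\tau_p-\tau_0)\log p\leq\log2k.
$$
\end{lemma}

\begin{proof}
To a tuple $(z_1,\dots,z_{2k})\in\mu_m^{2k}$ attach the number
$$
  \xi:=z_1+\dots+z_k-z_{k+1}-\dots-z_{2k}\in\Z[\zeta_m].
$$
A prime $p\equiv1\pmod m$ lies below $\phi(m)$ prime ideals $\mathfrak p$ of $\Z[\zeta_m]$, each of norm $p$. Reduction modulo any one of them maps $\mu_m$ bijectively onto $H$. So, for each such $\mathfrak p$, the proportion of tuples with $\xi\in\mathfrak p$ and $\xi\neq0$ is $\tau_p-\tau_0$.

Every conjugate of $\xi$ has absolute value at most $2k$. For $\xi\neq0$ it follows that
$$
  \sum_{\mathfrak p\ni\xi}\log N\mathfrak p\leq\log|N_{\Q(\zeta_m)/\Q}(\xi)|\leq\phi(m)\log2k.
$$
Sum this over the tuples with $\xi\neq0$, and divide by $\phi(m)\,m^{2k}$.
\end{proof}

\begin{lemma}\label{L:zero}
We have
$$
  \tau_0\leq\Bigl(\frac{k\,(1+\log_2m)}{m}\Bigr)^k.
$$
\end{lemma}

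\begin{proof}
Let $G$ be the compact group of additive characters of $\Z[\zeta_m]$, with its Haar probability measure. For $B\subseteq\mu_m$ and $\theta\in G$, put $F_B(\theta):=\sum_{z\in B}\theta(z)$. By orthogonality, $\|F_B\|_{2k}^{2k}$ is the number of solutions of
$$
  z_1+\dots+z_k=z_{k+1}+\dots+z_{2k},\qquad z_i\in B.
$$
If $B$ is linearly independent over $\Q$, then the terms on the right are a permutation of those on the left. In that case $\|F_B\|_{2k}^{2k}\leq k!\,|B|^k\leq(k|B|)^k$.

Any $\phi(m)$ consecutive powers of $\zeta_m$ are linearly independent. So $\mu_m$ can be partitioned into $r:=\lceil m/\phi(m)\rceil$ linearly independent sets $B_1,\dots,B_r$. The inequalities of Minkowski and Cauchy--Schwarz give
$$
  m\,\tau_0^{1/(2k)}=\|F_{\mu_m}\|_{2k}\leq\sum_{i=1}^r\sqrt{k|B_i|}\leq\sqrt{krm},
$$
that is, $\tau_0\leq(kr/m)^k$. If $m$ has $\omega$ distinct prime factors, then
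$$
  \frac{m}{\phi(m)}\leq\prod_{j=2}^{\omega+1}\frac{j}{j-1}=\omega+1.
$$
Hence $r\leq\omega+1\leq1+\log_2m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sums}]
By dyadic subdivision it is enough to treat $X/2<p\leq X$ with $X$ large. Fix $m$ with $\exp(\sqrt{\log(X/2)})\leq m\leq X^{1/100}$, and take
$$
  k:=\Bigl\lceil\frac{0.74\log X}{\log m}\Bigr\rceil\leq\frac{0.75\log X}{\log m}.
$$
For large $X$ we have $k(1+\log_2m)\leq(\log X)^2\leq m^{1/100}$. Lemma~\ref{L:zero} then gives
$$
  \tau_0\leq m^{-0.99k}\leq X^{-0.73}.
$$

Since $2k\leq X/2$, Lemma~\ref{L:average} shows that $\tau_p-\tau_0>X^{-0.73}$ for at most $X^{0.73}$ of the primes $p\equiv1\pmod m$ in $(X/2,X]$. As $m$ varies, these primes account for at most $X^{0.74}$ pairs $(p,H)$.

Every other pair has $\tau_p\leq2X^{-0.73}$, and so $\sigma(H)^{k^2}\leq2X^{-0.23}$ by Lemma~\ref{L:moment}. Therefore
$$
  \sigma(H)\leq\exp\Bigl(-\frac{0.23\log X-\log2}{(0.75\log X)^2}\,(\log m)^2\Bigr).
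$$
As $0.23/0.75^2>0.408$ and $\log p\sim\log X$, this implies \eqref{E:sums} for large $X$.
\end{proof}

\end{document}
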